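\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On threshold amplitudes: all scalar theories with nullification for arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the scalar theories, with any number of fields and any real mass-independent potential, whose tree threshold amplitudes vanish at all but finitely many mass resonances. They are the decoupled sums of one-field, quartic $O(n)$ and H\'enon--Heiles models. It follows that a classical symmetry is necessary for such nullification, as well as sufficient.
\end{abstract}

\section{Introduction}

When all particles are at rest, the tree amplitudes of a scalar theory are generated by a solution of a mechanical system \cite{brown}. This allows one to study them at arbitrary multiplicity. In some models infinitely many threshold amplitudes turn out to vanish \cite{zeros,lrt}.

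Libanov, Rubakov and Troitsky \cite{lrt} found such zeros in the softly broken $O(2)$ model and in the integrable H\'enon--Heiles model. They traced them to a symmetry of the mechanical system (see also \cite{gs,gonera}). Domienik and Kosi\'nski \cite{dk} considered a general potential and proved that a symmetry valid for generic masses gives a Ward identity, which forces the lowest amplitude allowed by energy conservation to vanish unless a certain mass relation holds. The identity was later applied to $2\to n$ processes \cite{dk3}. Recently some threshold zeros have also been related to hidden zeros of ordered amplitudes \cite{rodina}. These results give sufficient conditions or treat particular families of models. As far as we know, it has remained open whether the symmetry is necessary, and which theories possess it.

We answer both questions in the setting of Ref.~\cite{dk}. We assume only that the amplitudes vanish at all but finitely many mass resonances. The potential may be any real formal power series, and no integral of motion or discrete symmetry is presupposed. We find all such theories. For two coupled fields the examples of Ref.~\cite{lrt} are the only ones.

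The difficulty is that the exceptional resonances are not known in advance, so no calculation at a fixed order is conclusive. We deal with this by reducing the tree expansion modulo large primes.

Sec.~2 fixes the definitions. In Sec.~3 we extend the Ward identity to all multiplicities and state the theorem. Sec.~4 treats perturbations of the known models, Sec.~5 homogeneous potentials of two fields, and Sec.~6 the general case. Sec.~7 contains conclusions.

\section{Threshold amplitudes and resonances}

Let
\begin{equation}
\mathcal L=\frac12\sum_{i=1}^N(\partial_\mu\Phi_i\partial^\mu\Phi_i-m_i^2\Phi_i^2)-V(\Phi),
\end{equation}
where $V$ is a real formal power series, independent of the masses, with no terms of degree below three. Put $z_i\propto e^{i\omega_it}$, with $\omega_i=-m_i$ for an initial and $\omega_i=m_i$ for a final species. Then $\partial_t=iD$, where $D=\sum_i\omega_iz_i\partial/\partial z_i$. The tree graphs are generated by the solution
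$\Phi_i=z_i+\sum_{|k|\ge2}\Phi_{i,k}z^k$ of $(D^2-\omega_i^2)\Phi_i=\partial_iV(\Phi)$, that is,
\begin{equation}\label{rec}
\big((k+e_i)\cdot\omega\big)\big((k-e_i)\cdot\omega\big)\,\Phi_{i,k}=J_{i,k}:=[z^k]\,\partial_iV(\Phi).
\end{equation}
Here $e_i$ are the unit vectors and $[z^k]$ extracts a coefficient. We regard the $\Phi_{i,k}$ as rational functions of $\omega\in\mathbb C^N$. Up to normalization, $J_{i,k}$ is the sum of graphs with the last leg amputated. On $(k\pm e_i)\cdot\omega=0$ it is the amplitude for $|k|+1$ particles at rest. The amputated particle may be initial or final, whatever its species.

A \emph{resonance} is a primitive vector $\pm\nu\in\mathbb Z^N$ with at least two nonzero entries. We call it \emph{active} if some $\Phi_{i,k}$ has a pole along the hyperplane $\nu\cdot\omega=0$.

If $\nu$ is not active, then by (\ref{rec}) all amplitudes with $k\pm e_i\in\mathbb Z\nu$ are well defined and vanish on the hyperplane. If $\nu$ is active, take a singular $\Phi_{i,k}$ with least $|k|$. Then $J_{i,k}$ is regular and not identically zero on the hyperplane. We call it a \emph{leading amplitude} of $\nu$. Thus the active resonances are exactly those carrying a nonzero amplitude. They are finite in number if and only if the leading amplitudes have a bounded number of legs.

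It will be useful to have the Hamilton--Jacobi form of (\ref{rec}). Let $S=\frac12\sum\omega_ix_i^2+W$, with $W=\sum_{|n|\ge3}W_nx^n$, solve
\begin{equation}\label{hj}
\tfrac12|\nabla S|^2=\tfrac12\sum_i\omega_i^2x_i^2+V,\quad\text{i.e.}\quad
(n\cdot\omega)W_n=[x^n]\big(V-\tfrac12|\nabla W|^2\big).
\end{equation}
Put $Y=\nabla S\cdot\nabla$ and define $\zeta_i=x_i+\sum_{|k|\ge2}\zeta_{i,k}x^k$ by
\begin{equation}\label{zeta}
Y\zeta_i=\omega_i\zeta_i,\quad\text{i.e.}\quad
\big((k-e_i)\cdot\omega\big)\zeta_{i,k}=-[x^k]\,\nabla W\cdot\nabla\zeta_i .
\end{equation}
The inverse of the map $z=\zeta(x)$ obeys $Dx=\nabla S(x)$. It therefore solves the field equations and equals $\Phi$. Hence $\zeta$ and $\nabla S=(D\Phi)\circ\zeta$ can have poles only on active hyperplanes and on $\omega_i=0$.

We shall work with the following weak finiteness property.

\medskip
\noindent{\bf (P)} Every two-dimensional subspace of $\mathbb Q^N$ contains only finitely many active resonances.
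\medskip

\noindent Two operations preserve it.

\emph{Scaling.} Multiplying $V$ by a constant amounts to rescaling $\omega$, and replacing $V$ by $\tau^{-2}V(\tau x)$ amounts to rescaling the fields. Let $V_d$ be the lowest homogeneous part of $V$. Then all the potentials
\begin{equation}\label{tau}
\tau^{-d}V(\tau x)=V_d+\tau V_{d+1}+\dots,\qquad\tau\ne0,
\end{equation}
have the same active resonances. The coefficients of $\Phi$ and $S$ are polynomials in $\tau$, so each order in $\tau$ is regular at the inactive resonances. In particular, $V_d$ inherits (P).

\emph{Restriction.} Put $z_j=0$ and let $\omega_j\to\infty$. By induction in (\ref{rec}), $\Phi_j\to0$ and the other components tend to those of the potential $V|_{x_j=0}$. The limit creates no new poles, so this potential inherits (P).

\section{Ward identities and the classification}

As in \cite{dk}, consider an infinitesimal symmetry of the reduced equations of motion,
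\begin{equation}\label{sym}
\delta\Phi_i=g_i(\Phi,\partial_t\Phi)=\chi_i\,\partial_t\Phi_i+\text{nonlinear terms}.
\end{equation}
We allow $g_i$ to be a formal power series. Validity for all masses will mean that its coefficients, including $\chi_i$, are polynomials in the $m_l^2$. For a vector $k$ put $B(k)=\sum_lk_l\omega_l\chi_l$.

The series $g_i(\Phi,iD\Phi)$ and $i\sum_l\chi_l\omega_lz_l\,\partial\Phi_i/\partial z_l$ solve the linearized field equations and have the same linear terms. They are therefore equal; this is the basic identity of \cite{lrt,dk}. Its coefficient of $z^k$ shows that
\[
\big(B(k)-\chi_i\,k\cdot\omega\big)\Phi_{i,k}
\]
is a polynomial in $\omega$ and in the coefficients of $\Phi$ of lower degree.

Let $\nu$ be active, and take a singular $\Phi_{i,k}$ of least degree, so that $k\pm e_i=r\nu$ with $r\neq0$. The product above is regular, so its first factor vanishes on $\nu\cdot\omega=0$. This factor is linear in $k$ and is zero for $k=e_i$, so on the hyperplane it equals $rB(\nu)$. We obtain
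\begin{equation}\label{ward}
\nu\ \text{active}\quad\Longrightarrow\quad \nu\cdot\omega\ \text{divides}\ B(\nu).
\end{equation}
This is the selection rule of \cite{dk}, now valid for all multiples of a resonance. Our main result is the following.

\medskip
\noindent{\bf Theorem.} \emph{The following statements are equivalent.}

\emph{(a) Only finitely many resonances are active.}

\emph{(b) There is a symmetry (\ref{sym}) in which the polynomials $\chi_1,\dots,\chi_N$ are pairwise distinct.}

\emph{(c) $V$ is a sum of terms depending on disjoint groups of fields, each of one of the forms}
\begin{equation}\label{list}
U(\Phi_1),\qquad
\lambda\Big(\sum_{j=1}^n\Phi_j^2\Big)^2,\qquad
\lambda\Big(2\Phi_0^3+\Phi_0\sum_{j=1}^n\Phi_j^2\Big),
\end{equation}
\emph{where $U$ is an arbitrary one-field potential.}

\emph{In these theories all leading amplitudes have at most four legs.}
\medskip

We start with the easy implications. The quartic (Garnier) and cubic (H\'enon--Heiles) systems in (\ref{list}) are known to be integrable \cite{int}. Write $x_j$ for the fields and $p_j$ for the velocities. For $1\le j,k\le n$ put
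\[
E_j=\tfrac12(p_j^2+m_j^2x_j^2),\qquad
G_j=x_j^2\sum_kx_k^2+\sum_{k\ne j}\frac{(x_jp_k-x_kp_j)^2}{m_k^2-m_j^2}.
\]
In both models $\partial_t(x_jp_k-x_kp_j)=(m_j^2-m_k^2)x_jx_k$, whence $\partial_tG_j=4x_jp_j\sum_kx_k^2$. It follows that the integrals of the two models are, respectively, $E_j+\lambda G_j$ and
\[
E_j+\frac{2\lambda}{4m_j^2-m_0^2}\Big(p_0x_jp_j-x_0p_j^2+m_j^2x_0x_j^2+\lambda x_0^2x_j^2+\frac\lambda4G_j\Big).
\]
Together with the energies of the groups, they provide for every field an integral $\mathcal F_i$ with quadratic part $E_i$.

Let $\Delta$ be the common denominator of the $\mathcal F_i$. Then $\Delta\sum_l l\,\mathcal F_l$ generates a symmetry as in (b). The generator $\Delta\mathcal F_i$ gives $B(\nu)=\Delta\nu_i\omega_i$, so by (\ref{ward}) an active form $\nu\cdot\omega$ divides $\Delta$. This leaves only $m_j=m_k$ and $m_0=2m_j$ within one group. There the processes $jj\to kk$ and $0\to jj$ are each given by a single nonzero graph. Thus (c) implies (a), (b) and the last assertion.

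Obviously (a) implies (P). To see that (b) does too, suppose that a plane $\Pi$ with basis $\nu,\nu'$ contains infinitely many active resonances. The polynomial $B(\nu)\,\nu'\cdot\omega-B(\nu')\,\nu\cdot\omega$ depends on the basis only through a constant factor. By (\ref{ward}) it has infinitely many distinct linear factors, so it vanishes. Hence $B(\nu)=\chi\,\nu\cdot\omega$ for all $\nu\in\Pi$, with a single polynomial $\chi$.

For each $l$ the plane contains a nonzero vector with $\nu_l=0$, which shows that $\chi$ is even in $\omega_l$. Comparing the parts odd in $\omega_l$ now gives $\nu_l(\chi_l-\chi)=0$ on $\Pi$. So at least two of the $\chi_l$ coincide, contrary to (b).

It remains to prove that (P) implies (c).

\section{Perturbations of the known models}

Consider a homogeneous potential of degree $d$ of the form
\begin{equation}\label{pot}
V=\tfrac12u^d+\tfrac12\kappa^2L\,u^{d-2}v^2+O(v^3),\qquad
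\kappa=\frac1\sigma=\frac{d-2}2,\quad L=\ell(\ell+1).
\end{equation}
Take $\omega_u=1$, $\omega_v=\mu$ and $z=z_u$. From now on a dot denotes $D=z\,d/dz$. The solution on the axis $v=0$ is
\begin{equation}\label{var}
u=z(1-w)^{-\sigma},\qquad w=\tfrac14z^{d-2}.
\end{equation}
We shall also use the variables
\[
\xi=\frac{1+w}{1-w},\qquad s=\frac{1-\xi}2=-\frac w{1-w},\qquad\rho=\xi^2-1=u^{d-2}.
\]
They satisfy $\dot u=\xi u$, $\dot\xi=\kappa\rho$ and $\dot s=2\kappa s(1-s)$.

The linearized equation for $v$ is $\ddot\psi=(\mu^2+\kappa^2L\rho)\psi$. It is hypergeometric in $s$ (cf.~\cite{zeros,dk3}), with solution
\begin{equation}\label{psi}
\psi=z^\mu F,\qquad F={}_2F_1(-\ell,\ell+1;1+\sigma\mu;s).
\end{equation}
The series $F$ is the coefficient of $z_v$ in $\Phi_v$. Moreover,
\[
S=S_0(u)+\tfrac12S_2(u)v^2+O(v^3),\qquad S_0'=\dot u,\quad S_2=\dot\psi/\psi .
\]
For $\ell=0$ we have $F=1$, and for $\ell=1$ we have $F=(\xi+\sigma\mu)/(1+\sigma\mu)$.

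Now let $V^0$ be a homogeneous potential of the form (c) containing the term $\frac12u^d$, and let $S^0$, $Y^0$ correspond to it. Any other field $v_i$ has $\ell_i=1$ if it belongs to the group of $u$, and $\ell_i=0$ otherwise. The value $\ell_i=1$ occurs only for $\sigma=1,2$.

\medskip
\noindent{\bf Lemma 1.} \emph{Let $Y^0T=M$, with $M$ a homogeneous polynomial whose part of lowest order in $v$ is the monomial $u^av^b$. In each of the following cases $T$ has poles at infinitely many resonances lying in one plane:}

\emph{(i) $a\ge1$, $b\ne0$, and all fields in $v^b$ have $\ell_i=0$;}

\emph{(ii) $N=2$, $\ell=1$, $b\ge1$ and $a+b\ge3$;}

\emph{(iii) the monomial is $v_1^2v_2^2$ with $\ell_1=\ell_2=1$, or $v_1^2v_2$ with $\ell_1=1$, $\ell_2=0$;}

\emph{(iv) $N=2$, $\ell=1$, and the monomial is $u^{d'}$ with $d'>d$.}

\emph{In cases (i)--(iii) the equation is needed only to lowest order in $v$.}
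\medskip

\noindent\emph{Proof.} In cases (i)--(iii) the coefficient $T_b(u)$ of $v^b$ satisfies $D(\Psi T_b)=\Psi u^a$, where $\Psi=z^{b\cdot\mu}\prod_{\ell_i=1}(\xi+\sigma\mu_i)^{b_i}$. With $\eta_i=1+\sigma\mu_i$ this gives
\begin{equation}\label{T}
\Psi T_b=z^{a+b\cdot\mu}\sum_{j\ge0}\frac{R_jw^j}{a+2\kappa j+b\cdot\mu},
\end{equation}
\[
R_j=[w^j]\,(1-w)^{-\sigma a}\prod_{\ell_i=1}\Big(\eta_i+\frac{2w}{1-w}\Big)^{b_i}.
\]
Suppose that the conclusion fails. Then for all large $j$ the numerator $R_j$ vanishes on the hyperplane $H_j$ given by $a+2\kappa j+b\cdot\mu=0$. In case (i) this is false, since $R_j=(\sigma a)_j/j!$.

In cases (ii) and (iii) the generating function of the $R_j$ is a polynomial in $1/(1-w)$, without constant term if $a\ge1$. So $R_j$ is given by one polynomial in $j$ and $\eta$ for all $j\ge1$, and also for $j=0$ if $a\ge1$. It must then vanish on $H_j$ for all these $j$.

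In case (ii) we have $\eta=1-(\sigma a+2j)/b$ on $H_j$, and
\[
R_0=\eta^b,\qquad R_1=\eta^{b-1}(\sigma a\eta+2b).
\]
If $a\ge1$, the first condition gives $b=\sigma a$, and the second then gives $b=a=1$. If $a=0$, the second gives $b=2$. Both contradict $a+b\ge3$.

In case (iii) the first monomial gives $R_1=4\eta_1\eta_2(\eta_1+\eta_2)$, with $\eta_1+\eta_2=1$ on $H_1$. The second gives $R_1=4\eta_1$, with $\eta_1$ unconstrained. Neither vanishes on $H_1$.

In case (iv) put $a=d'-2$ and let $\gamma$ be the coefficient of $u^av^2$ in $M$. Since $S^0$ is even in $v$, we have
\[
\dot T_0=u^{d'},\qquad (D+2S_2)T_2=\gamma u^a-\tfrac12S_2'T_0'=u^a\big(\gamma-\tfrac12\xi^{-2}\dot S_2\big).
\]
Thus (\ref{T}) holds with $b=2$ and
\[
R_j=[w^j]\,(1-w)^{-\sigma a}\Big(\gamma(\xi+\sigma\mu)^2-\frac{\kappa^2\rho}{2\xi^2}(\xi^2+2\sigma\mu\xi+1)\Big).
\]
The generating function has poles only at $w=\pm1$ and vanishes at infinity. So $R_j$ is polynomial in $j$ and $\eta$ on the even and on the odd integers $j\ge0$, and it must vanish on every $H_j$. But there $\eta=1-j-(d'-2)/(d-2)<0$. Hence $R_0=\gamma\eta^2$ forces $\gamma=0$, and then $R_1=-4\kappa^2\eta\neq0$. \hfill$\Box$

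\medskip
The lemma also applies to finite perturbations. Suppose that $V$ has (P) and that $V-V^0$ is homogeneous, of order $|b|\ge3$ in $v$. The difference $T=S-S^0$ obeys
\begin{equation}\label{fin}
Y^0T+\tfrac12|\nabla T|^2=V-V^0 .
\end{equation}
By induction on the degree, $T$ is of order $|b|$ in $v$. The quadratic term is then of order at least $2|b|-2>|b|$. So $V-V^0$ cannot be of type (i), (ii) or (iii).

\section{Two fields with homogeneous interaction}

We now prove that \emph{a homogeneous potential $V\neq0$ of two fields with property (P) is of the form (c).}

Choose orthonormal coordinates $(u,v)$, with $x=O(u,v)^T$, such that $|V|$ attains its maximum over the unit circle at $(1,0)$. After multiplication by a real constant, $V$ has the form (\ref{pot}), and the maximum condition gives
\begin{equation}\label{max}
L\le\sigma(\sigma+1).
\end{equation}
Expansion around a straight-line solution is standard in the theory of integrability \cite{mrs}. The use of an extremal direction for real potentials follows Combot \cite{combot}. In our case there is no integral of motion to start from, and the obstructions will be arithmetic.

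If $u$ is one of the original fields, (\ref{psi}) applies. Unless $\ell$ is an integer, $F$ has poles at all $\sigma\mu=-1,-2,\dots$, contrary to (P). We may therefore take $\ell$ to be an integer with $0\le\ell\le\sigma$.

For $\ell=0$, let $V^0$ be the sum of the pure powers in $V$. Then (\ref{fin}) and Lemma 1(i) give $V=V^0$. For $d=3$ and $\ell=1$, take $V^0=\frac14(2u^3+uv^2)$; Lemma 1(ii) gives $V=V^0$. Only the case $\ell=\sigma\in\{1,2\}$ is left.

If $u$ is not one of the original fields, we call the direction \emph{oblique}. We shall show that an oblique direction also requires $\ell=\sigma\in\{1,2\}$, and then settle that case.

\subsection*{Integrality}

Let $Q(\omega)$ be the product of $\omega_1$, $\omega_2$ and the finitely many active forms $\nu\cdot\omega$. Since $|k|\pm1>0$ in (\ref{rec}), $Q(1,1)$ is a nonzero integer.

Let $A\subset\mathbb C$ be a finitely generated ring containing $\ell$, the coefficients of $V$, the entries of $O$, and the inverses of $2$, $d-2$ and $Q(1,1)$. We also adjoin the inverses of the finitely many nonzero constants by which we divide below. A number is called \emph{$p$-integral} if it lies in $A$ after multiplication by an integer prime to $p$. All but finitely many primes $p$ are noninvertible in $A$, and for these the notion is the usual one on rational numbers. From now on $p$ is a large prime, and congruences are modulo $p$.

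\medskip
\noindent{\bf Lemma 2.} \emph{Put $\omega=(1+\delta,1)$ and expand in $\delta$. Say that a term of $\zeta$ has order $j$ if its degree is $1+j(d-2)$. Then all coefficients of $\nabla S$ lie in $A$. The terms of $\zeta$ of order less than $p$ are $p$-integral, and the part of order $p$ satisfies}
\begin{equation}\label{G}
p\begin{pmatrix}\zeta_u\\ \zeta_v\end{pmatrix}_{\!\text{order }p}\equiv G(u^p,v^p)\begin{pmatrix}u\\ v\end{pmatrix},
\end{equation}
\emph{where $G$ is a symmetric matrix of polynomials with $p$-integral coefficients.}
\medskip

\noindent\emph{Proof.} Let $\mathcal R=A[\omega,1/Q]$. Suppose that $f\in\mathcal R$, that $\nu$ is primitive, and that $f/(\nu\cdot\omega)$ has poles only on $Q=0$. Then $f/(\nu\cdot\omega)\in\mathcal R$. Indeed, either $\nu\cdot\omega$ divides $Q$, or it divides the numerator of $f$. In the second case the quotient has coefficients in $A$, because $\nu\cdot\omega$ becomes a coordinate after a $GL(2,\mathbb Z)$ transformation. The same holds with $A$ replaced by the ring of $p$-integral numbers.

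For $n=r\nu$ with $\nu$ primitive, eq.~(\ref{hj}) gives
\[
n_iW_n=\frac{\nu_i}{\nu\cdot\omega}\,[x^n]\big(V-\tfrac12|\nabla W|^2\big).
\]
The integer $r$ has cancelled, so by induction $\nabla W$ has coefficients in $\mathcal R$.

In (\ref{zeta}) write $k-e_i=r\nu$. At order $j$ the integer $r$ divides $j(d-2)$. Hence no denominator $p$ appears for $j<p$. For $j=p$ a single factor $p$ can appear, and only if $k-e_i\in p\mathbb Z^2$. This gives (\ref{G}) in the coordinates $x$, with $G$ diagonal. After the rotation $G$ is symmetric, and the $x_i^p$ are congruent to linear combinations of $u^p$ and $v^p$. Finally, the expansion in $\delta$ maps $\mathcal R$ into $A[[\delta]]$. \hfill$\Box$

\medskip
At $\delta=0$ the formulae of Sec.~4 hold with $\mu=1$. Write $F=\sum a_ks^k$, where
\[
a_k=\frac{(-\ell)_k(\ell+1)_k}{k!\,(1+\sigma)_k}.
\]
Since $S_2=1+2\kappa s(1-s)F^{-1}dF/ds$ has coefficients in $A$, the $a_k$ with $k<p$ are $p$-integral. Define $r$ by $0<r<p$ and $r\equiv-\sigma$. Then $\sigma+r$ contains exactly one factor $p$, so
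\begin{equation}\label{div}
(-\ell)_r(\ell+1)_r\equiv0 .
\end{equation}
Thus the image of $\ell$ lies in the prime field in every finite residue field of $A$ of large characteristic. By Chevalley's constructibility theorem the same holds on a dense open subset of $\mathrm{Spec}\,\mathbb Z[\ell]$. So $\ell$ is algebraic, and almost all primes of $\mathbb Q(\ell)$ have degree one. By Kronecker's theorem such a field is $\mathbb Q$. Hence \emph{$\ell$ is rational}. This step is familiar from the arithmetic theory of differential equations \cite{katz}.

\subsection*{An oblique direction: the first obstruction}

In the coordinates $(u,v)$ the frequency matrix has the off-diagonal entry $\varepsilon=O_{11}O_{12}\,\delta$, with $O_{11}O_{12}\ne0$. The term $\varepsilon S_1(u)v$ of $S$ obeys $\dot S_1+S_2S_1=2u$. Therefore
\begin{equation}\label{S1}
S_1=2I/\psi,\qquad\dot I=u\psi,\qquad I=\tfrac12z^2+\dots
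\end{equation}
From $D(zus^k)=2\kappa(\sigma+k)(1-s)zus^k$ we find
\[
\frac{FS_1}{2u}=\frac I{zu}=\sum_k\frac{a_0+\dots+a_k}{2\kappa(\sigma+k)}\,s^k .
\]
By Lemma 2 the coefficient of $s^r$ is $p$-integral, so $a_0+\dots+a_r\equiv0$.

By (\ref{div}), after replacing $\ell$ by $-1-\ell$ if necessary, $\ell\equiv n$ for an integer $0\le n<r$. Suppose that $n+r<p$. The Chu--Vandermonde formula gives
\[
a_0+\dots+a_{r-1}\equiv{}_2F_1(-n,n+1;1-r;1)=\frac{(r+n)!\,(r-1-n)!}{r!\,(r-1)!}=:c\not\equiv0 .
\]
Separating the factors $n-\ell$ and $\sigma+r$ in $a_r$ gives
\[
a_r\equiv(-1)^{n+r-1}\,c\,\frac{n-\ell}{\sigma+r}.
\]
So $n-\ell$ and $(-1)^{n+r}(\sigma+r)$ are congruent modulo $p^2$. Both are $O(p)$ and have bounded denominators, so for large $p$ they are equal.

If $n+r$ is odd, this gives $\ell=\sigma+r+n\ge\sigma+1$. If $n+r$ is even, it gives $-1-\ell=\sigma+r-n-1\ge\sigma+1$. Both contradict (\ref{max}). Therefore $n+r\ge p$ for all large $p$.

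For $d\ge5$ this is impossible. By Dirichlet's theorem there are infinitely many primes for which $r=(p-2)/(d-2)$ when $d$ is odd, or $r=(p-1)/\kappa$ when $d$ is even. For these primes $n+r<2r<p$.

For $d=3,4$ we have $r=p-\sigma$, and the integers $0\le\ell<\sigma$ are excluded.

\subsection*{An oblique direction: the second obstruction}

Let $d=3$ or $4$, and suppose that $\ell$ is rational but not an integer. We use the symmetry of $G$ in (\ref{G}). Write the relevant terms of $\zeta$ as
\[
\zeta_v=\frac z\psi\,v+\varepsilon z\theta+\dots,\qquad
\log\zeta_u=\log z-\frac K{2\psi^2}\,v^2+\varepsilon\,\frac{\theta^*}\psi\,v+\dots,
\]
where $K,\theta,\theta^*$ are power series in $w$ without constant terms. Eq.~(\ref{zeta}) at orders $v^2$, $\varepsilon$ and $\varepsilon v$ gives, respectively,
\[
\dot K=\frac{\psi^2\dot S_2}{\dot u^2},\qquad
\dot\theta=1-\frac{S_1}\psi,\qquad
\dot\theta^*=1+\frac{S_1K}\psi-\frac{\psi\dot S_1}{\dot u^2}.
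\]
Neither the terms $O(v^3)$ of $V$ nor the diagonal part of the frequency perturbation enter these equations.

By Lemma 2, $\theta$ and $\theta^*$ are $p$-integral below order $w^p$. The equality $G_{uv}=G_{vu}$ gives $p[w^p]\theta\equiv p[w^p]\theta^*$. Hence
\begin{equation}\label{Xi}
[w^p]\,\Xi\equiv0,\qquad
\Xi:=\dot\theta^*-\dot\theta=2I\Big(\frac{1+K}{\psi^2}+\frac{S_2}{\dot u^2}\Big)-\frac{2u\psi}{\dot u^2}.
\end{equation}
We shall compute this coefficient and obtain a contradiction.

Let $P={}_2F_1(-\ell,\ell+1;1;s)$ be the Legendre function. Its coefficients $\binom\ell k\binom{-\ell-1}k$ are $p$-integral. Euler's transformation gives
\[
f:=\psi/u={}_2F_1(\sigma-\ell,\sigma+\ell+1;\sigma+1;s)=\text{const}\cdot P^{(\sigma)},
\]
with derivatives taken in $\xi$. Write $X\simeq X'$ if $X-X'$ is $D$ of a Laurent series in $w$ that is $p$-integral for all large $p$. Such series have equal coefficients of $w^0$ and congruent coefficients of $w^p$. The primitives used below are rational in $\xi$, $P$ and $P'$, and so have this integrality.

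First we integrate the equation for $K$. Put $q=1+\kappa^2L\rho$, so that $\ddot\psi=q\psi$. The system
\begin{equation}\label{ab}
\dot\alpha+\beta+\dot u^{-2}=0,\qquad\dot q\,\alpha=2q\beta-\tfrac12\ddot\beta
\end{equation}
has a solution $\alpha=\xi^{-1}\sum_{k=0}^\sigma\alpha_k\rho^{-k}$, $\beta=\sum_{k=0}^\sigma\beta_k\rho^{-k}$. For $d=4$ it is
\[
\alpha_0=\beta_0=2-\frac3{2L},\qquad\alpha_1=1-\frac3{2L},\qquad\beta_1=1-\frac3L .
\]
For $d=3$, with $h=(4L-15)/\big(3L(L-2)\big)$, it is
\begin{gather*}
\alpha_0=2\beta_0=(3-4L)h,\qquad\alpha_1=(9-2L)h,\qquad\beta_1=(12-L)h,\\
\alpha_2=2(L+3)h-2,\qquad\beta_2=4(L+3)h-5 .
\end{gather*}
One checks this by substitution, using $\dot u^2=\xi^2\rho^\sigma$ and
\[
D\frac{\rho^k}\xi=\kappa\Big(2k\rho^k-\frac{\rho^{k+1}}{\xi^2}\Big),\qquad
D^2\rho^k=2k\kappa^2\big(2k\rho^k+(2k+1)\rho^{k+1}\big).
\]

By (\ref{ab}), the expression $E=\alpha\dot\psi^2+\beta\psi\dot\psi-(q\alpha+\frac12\dot\beta)\psi^2$ satisfies $\dot E=\dot K$. Its value at $w=0$ is $2\beta_\sigma$. So $1+K=E-C$, where
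\begin{equation}\label{C}
C=2\beta_\sigma-1=3\beta_\sigma-2\alpha_\sigma=
\begin{cases}\dfrac{L-6}L,&d=4,\\[8pt]-\dfrac{(L-12)(L-30)}{3L(L-2)},&d=3.\end{cases}
\end{equation}
The zeros and poles of $C$ correspond to integer $\ell$, so here $C$ is finite and nonzero.

Eq.~(\ref{ab}) also gives $E/\psi^2+S_2/\dot u^2=-D(\alpha S_2+\frac12\beta)$. Inserting this in (\ref{Xi}) and integrating by parts twice, we get
\[
\Xi\simeq u\psi\,(3\beta-2\xi\alpha)-2CI/\psi^2 .
\]
For any $\phi$ we have $\psi(D^2-q)\phi=D(\psi\dot\phi-\phi\dot\psi)$. Moreover,
\begin{align*}
(D^2-q)u^{-1}&=-Lu &&(d=4),\\
(D^2-q)u^{-1}&=\tfrac14(2-L),\quad (D^2-q)1=-1-\tfrac14Lu &&(d=3).
\end{align*}
Hence $u\psi\simeq0$ in both cases, and $\psi\simeq0$ for $d=3$. By (\ref{C}), the first term of $\Xi$ reduces to $Cf$.

The same formulae give $u=(D^2-q)\phi$ for a Laurent polynomial $\phi(u)$. Thus $I/\psi^2=D(\phi/\psi)+\text{const}/\psi^2$. With $\psi_k=\rho^{k/2}P^{(k)}$, Legendre's equation yields
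\[
D\,\frac1{\rho^{k+1}P^{(k)}P^{(k+1)}}=-\kappa\Big(\frac1{\psi_k^2}+\frac{L-k(k+1)}{\psi_{k+1}^2}\Big).
\]
Since $\psi\propto\psi_\sigma$, it follows that $2I/\psi^2\simeq\text{const}\cdot P^{-2}$. Comparing the coefficients of $w^0$ shows that the constant is $1$. We arrive at
\begin{equation}\label{red}
\Xi\simeq C\,(f-P^{-2}).
\end{equation}

Two coefficients remain to be evaluated. Let $n\equiv\ell$ with $0\le n<p$, and put $y=(n-\ell)/p$. The number $y$ has the same denominator as $\ell$, and for large $p$ it lies in a fixed finite subset of $(0,1)$. For $c=0$ or $\sigma$, the only multiple of $p$ among the factors of $(c-\ell)_p$ is $py$. The only one among the factors of $(c+\ell+1)_p$ is $p(1-y)$.

Write $f=\sum f_ks^k$. By Chu--Vandermonde,
\[
\sum_{k\le n-\sigma}f_k\equiv{}_2F_1(\sigma-n,\sigma+n+1;\sigma+1;1)=(-1)^{n-\sigma}.
\]
For $n-\sigma<k<p$ we have $f_k\equiv0$. Indeed, the numerator contains a factor $p$, and it contains two when $k\ge p-\sigma$, which is where the denominator contains one. Finally, $f_p\equiv y(1-y)$. Since $[w^p]s^k=(-1)^k\binom{p-1}{k-1}\equiv-1$ for $1\le k\le p$, we get
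\begin{equation}\label{f}
[w^p]f\equiv1-(-1)^{n-\sigma}-y(1-y).
\end{equation}

The second solution of Legendre's equation is
\[
P\log s+\sum_k\pi_k'(0)s^k,\qquad \pi_k(\epsilon)=\frac{(\epsilon-\ell)_k(\epsilon+\ell+1)_k}{(1+\epsilon)_k^2}.
\]
The Wronskian relation reads
\[
P^{-2}=1+w\frac{dg}{dw},\qquad g=\log(1-s)+P^{-1}\sum_k\pi_k'(0)s^k .
\]
The series $g$ is $p$-integral below order $s^p$, and $p\,\pi_p'(0)\equiv1-2y(1-y)$. Therefore
\begin{equation}\label{P}
[w^p]P^{-2}\equiv-p\,[s^p]g\equiv2y(1-y).
\end{equation}

Eqs.~(\ref{red})--(\ref{P}) give
\[
[w^p]\,\Xi\equiv C\big(1-(-1)^{n-\sigma}-3y(1-y)\big).
\]
Since $0<3y(1-y)\le3/4$, the right-hand side is a nonzero rational number from a finite set independent of $p$. For large $p$ this contradicts (\ref{Xi}). So $\ell$ is an integer. By (\ref{max}) and the first obstruction we may take $\ell=\sigma$.

\subsection*{The case $\ell=\sigma$}

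Here $d=3$ or $4$, the direction is arbitrary, and we set $\delta=0$. The second derivative of $V$ along the circle vanishes at the maximum, so the third vanishes too. Hence
\[
V=\tfrac12(u^2+v^2)^{d/2}+\gamma u^{d-4}v^4+O(v^5),
\]
where $\gamma=-3/16$ if $d=3$.

For the rotationally invariant term alone, $\zeta_v$ is $v$ times the function $z/u$ evaluated at $\sqrt{u^2+v^2}$. Its expansion in $v$ is $p$-integral. The term with $\gamma$ adds $T(u)v^4$ to $S$ and $zu^{-3}\vartheta\,v^3$ to $\zeta_v$. Eqs.~(\ref{hj}) and (\ref{zeta}) give $D(u^4T)=\gamma u^d$ and
\[
\dot\vartheta=-4u^2T=-4\gamma\sigma\rho^{-\sigma}\int_1^\xi(t^2-1)^\sigma dt .
\]
This is a rational function of $\xi$, with a simple pole at infinity and a pole of order $\sigma$ at $\xi=-1$. It therefore equals $-4\gamma\sigma\xi/(2\sigma+1)$ plus a polynomial in $w$ of degree $\sigma$. Thus
\[
[w^p]\dot\vartheta=-\frac{8\gamma\sigma}{2\sigma+1}.
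\]
The right-hand side of (\ref{G}) contains no term $v^3$. So $\vartheta$ is $p$-integral through order $w^p$, and $[w^p]\dot\vartheta\equiv0$. This forces $\gamma=0$. Hence $d=4$ and $V=\frac12(u^2+v^2)^2$, which completes the homogeneous case.

\section{General potentials}

\subsection*{Two fields}

Let $V\ne0$ have (P). By Sec.~5 its lowest part $V^0=V_d$ is of the form (c), and we normalize it to contain $\frac12u^d$.

Suppose that $V_d$ couples the two fields, and let $V_{d'}$ be the next nonzero homogeneous part. The coefficient $T$ of $\tau^{d'-d}$ in the function $S$ of (\ref{tau}) obeys $Y^0T=V_{d'}$. This contradicts Lemma 1(ii) or (iv). So $V=V_d$.

Suppose instead that $V_d$ does not couple the fields. If $V$ has mixed terms, let $M$ be their lowest part, of degree $d'$. Subtract from $S$ the corresponding function for the unmixed part of (\ref{tau}). The difference is $\tau^{d'-d}T+\dots$, with $Y^0T=M$, which contradicts Lemma 1(i). So $V$ has no mixed terms. The theorem is proved for $N=2$.

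\subsection*{Vertices with three or more different fields}

Suppose that $V$ has (P) and contains such a monomial. By restriction we may assume that $N\ge3$, that some monomial contains all $N$ fields, and that every monomial contains either all the fields or at most two.

Take a monomial containing all the fields. Single out any field $u$, and let $b$ be the primitive vector along the exponent of the other fields $v$. Let $\Pi$ be the plane spanned by $e_u$ and $b$. Choose a real vector $\varpi$ whose orthogonal integer vectors are exactly those in $\Pi$. Then $\varpi_u=0$, while all other components are nonzero.

Replace $\omega$ by $\omega+\Lambda\varpi$ and let $\Lambda\to\infty$. By induction in (\ref{hj}), all $W_n$ have finite limits, and these vanish for $n\notin\Pi$. For $j\ne u$, the exponents in $(\partial_jW^\infty)^2$ lie in $\Pi-2e_j$, hence outside $\Pi$. The limit therefore satisfies
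\begin{equation}\label{lim}
\sum_i\omega_ix_i\partial_iW^\infty+\tfrac12(\partial_uW^\infty)^2=\sum_{t\ge0}U_t(u)\,v^{tb}.
\end{equation}
The right-hand side is the part of $V$ with exponents in $\Pi$. Every pole of $W^\infty$ is a pole of $W$, so by (P) there are only finitely many polar hyperplanes.

Terms independent of $u$ do not affect $\partial_uW^\infty$ and may be dropped. For the least remaining $t\ge1$, the equation for the coefficient of $v^{tb}$ is linear, with source $U_t$. If $U_0\ne0$, scaling replaces $U_0$ and $U_t$ by their lowest monomials. We then have the equation of Lemma 1(i), a contradiction. So $U_0=0$.

As $u$ was arbitrary, $V$ contains no pure powers. Both coupled two-field models contain a pure power, so $V$ has no two-field monomials either. Passing to the lowest part, we may assume that $V$ is homogeneous and that each of its monomials contains all the fields.

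Suppose that some monomial has degree at least two in a field $u$, and form (\ref{lim}) for it. Normalize the monomial with the highest power of $u$ on the right-hand side to $-u^av^c$, where $a\ge2$. Put $a_r=2+r(a-2)$ and $n_r=(a_r,rc)$. Only this vertex contributes to the coefficients $W_r$ of $u^{a_r}v^{rc}$, and
\[
(n_r\cdot\omega)W_r=-\delta_{r1}-\tfrac12\sum_{r'+r''=r}a_{r'}a_{r''}W_{r'}W_{r''}.
\]
On the hyperplane $n_R\cdot\omega=0$, with $\omega_u=1$, we have $n_r\cdot\omega=2(1-r/R)$. Hence $W_r<0$ for $r<R$, and the right-hand side for $r=R$ is strictly negative. Every $R$ gives a different pole, a contradiction.

The only remaining possibility is $V\propto x_1\cdots x_N$. Put $b=e_3+\dots+e_N$ and $z_2=0$. To first order in $z_1$ the field equations for $V=x_1\cdots x_N$ are
\[
(D^2-\omega_1^2)\Phi_1=z^b\Phi_2,\qquad(D^2-\omega_2^2)\Phi_2=z^b\Phi_1 .
\]
For even $r\geq2$, the coefficient $\Phi_{1,e_1+rb}$ is a single product of propagators. It has a pole on $2\omega_1+r\,b\cdot\omega=0$. This again contradicts (P).

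\subsection*{Assembling the pairs}

We now know that $V$ is determined by its restrictions to pairs of fields. Each coupled pair has potential $\lambda(x_i^2+x_j^2)^2$ or $\lambda(2x_i^3+x_ix_j^2)$. In the second case call $x_i$ the \emph{head} and $x_j$ the \emph{tail}.

The self-interaction of a coupled field is $\lambda x^4$, $2\lambda x^3$ or $0$, and so it determines the role of the field. A connected group therefore consists either of quartic pairs with a common $\lambda$, or of head--tail pairs.

If a quartic group is not completely coupled, it contains a field $u$ coupled to two mutually uncoupled fields $v_1,v_2$. On these three fields $V$ differs from the $O(3)$ model by a nonzero multiple of $v_1^2v_2^2$.

If a tail $v_1$ has two heads $u$ and $v_2$, restrict to these three fields. Then $V$ differs by a nonzero multiple of $v_1^2v_2$ from a potential of the form (c) in which $v_2$ is decoupled.

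Both situations are excluded by (\ref{fin}) and Lemma 1(iii). So quartic groups are completely coupled, and every cubic group has exactly one head. This is statement (c), and the theorem is proved.

\section{Conclusions}

For a real mass-independent potential there are only two possibilities. Either nonzero tree amplitudes at rest occur with arbitrarily many legs, or the theory is a decoupled sum of the models (\ref{list}) and all leading amplitudes have at most four legs. In the second case the zeros follow from integrals quadratic in the momenta. Thus the mechanism of Refs.~\cite{lrt,dk} accounts for every theory with nullification at all but finitely many resonances, and symmetries of higher or infinite order produce no further examples.

The assumption that the masses vary at fixed $V$ is essential to the proof. The theorem does not classify zeros at isolated values of the masses. Nor does it cover families whose couplings are tied to the masses, such as the spontaneously broken phase considered in \cite{lrt}. All statements concern the tree approximation.

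\begin{thebibliography}{99}
\bibitem{brown} L.~S.~Brown, Phys. Rev. D46 (1992) R4125.
\bibitem{zeros} M.~B.~Voloshin, Phys. Rev. D47 (1993) 2573; E.~N.~Argyres, R.~Kleiss, C.~G.~Papadopoulos, hep-ph/9212280; L.~S.~Brown, C.~Zhai, Phys. Rev. D47 (1993) 5526.
\bibitem{lrt} M.~V.~Libanov, V.~A.~Rubakov, S.~V.~Troitsky, Phys. Lett. B318 (1993) 134, hep-ph/9308278.
\bibitem{gs} A.~Gorsky, K.~Selivanov, Mod. Phys. Lett. A11 (1996) 1597.
\bibitem{gonera} J.~Gonera, \emph{On the nullification of threshold amplitudes}, hep-th/0207010.
\bibitem{dk} J.~Domienik, P.~Kosi\'nski, \emph{On threshold amplitudes II: Amplitudes nullification via classical symmetries}, hep-th/0306246.
\bibitem{dk3} J.~Domienik, P.~Kosi\'nski, \emph{On threshold amplitudes III: $2\to n$ processes}, hep-th/0309051.
\bibitem{rodina} L.~Rodina, arXiv:2611.24897.
\bibitem{int} S.~Wojciechowski, Phys. Scripta 31 (1985) 433; M.~Antonowicz, S.~Rauch-Wojciechowski, Phys. Lett. A163 (1992) 167.
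\bibitem{mrs} J.~J.~Morales-Ruiz, J.-P.~Ramis, C.~Sim\'o, Ann. Sci. \'Ec. Norm. Sup. 40 (2007) 845.
\bibitem{combot} T.~Combot, arXiv:1110.6130; arXiv:1301.6621.
\bibitem{katz} N.~M.~Katz, Invent. Math. 18 (1972) 1.
\end{thebibliography}
\end{document}
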